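\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{mathpazo}
\usepackage{amssymb,amsmath,amsthm,bm}
\usepackage{enumitem}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem*{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}

\title{Second Best without a Prior:\\ A Detail-Free Mechanism for Public Goods with Many Agents}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the provision of a non-excludable public good to $n$ agents with independent and identically distributed valuations, when the designer does not know the valuation distribution. We construct a game in which each agent submits one integer, the budget balances exactly at every profile, and anyone can avoid paying by bidding zero. Perfect equilibria exist and provide the good with positive probability. Every equilibrium that provides it with positive probability is ex-post individually rational and asymptotically matches the second-best mechanism designed for the true distribution. For costs of order $o(\sqrt n)$ the welfare regret equals the second-best regret to first order, including the constant. For costs of order $\sqrt n$ the two welfare levels have ratio tending to one. The reason is that equilibrium bids, suitably normalized, converge to ironed virtual valuations. Dominant strategies cannot do this: a dominant-strategy, ex-post individually rational mechanism that avoids expected deficits under all distributions is asymptotically inefficient even when the cost is constant.
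\end{abstract}

\section{Introduction}

This paper asks how much a designer must know in order to finance a public good through voluntary payments in a large population. Our main result is that, when the agents share a common prior, the designer needs no distributional knowledge. A single anonymous game performs asymptotically as well as the best Bayesian mechanism tailored to the valuation distribution. It does so in every equilibrium in which the good has any chance of being provided.

The obstacle is that an agent pays only to the extent that she can affect the decision. With $n$ agents, the decision must therefore be placed close to the margin, to within the $\sqrt n$-order fluctuations of the sum of the reports. The second-best mechanism of G\"uth and Hellwig (1986) locates this margin by using the whole valuation distribution. Xi and Xie (2023), pursuing the detail-free program of Wilson (1987), show that the mean $\mu$ is enough for asymptotic efficiency. Their adjusted mean-thresholding (AMT) mechanism provides the good when the sum of valuations exceeds a threshold slightly below $n\mu$. It has dominant strategies and, for costs $c_n=O(n^{1/2-\varepsilon})$, balances the budget in expectation. It still requires $\mu$, to a precision that grows with the population.

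Our first contribution is a mechanism that uses no moment of the distribution and lets the equilibrium locate the margin. We call it the \emph{upper-mean pricing} (UMP) game. Each agent buys votes, and the good is provided if the total reaches a slightly randomized quota. Apart from a small correction, the price of an agent's $k$th vote is
\begin{equation}\label{eq:simple}
1+\bigl(\text{average of the bids that are at least }k-1\bigr)-\bigl(\text{average of all bids}\bigr).
\end{equation}
If the good is provided, its cost is divided in proportion to the agents' bills at these prices. Otherwise nobody pays.

Under these prices the equilibrium bids converge, up to location and scale, to Myerson's ironed virtual valuations. The game thus adds up the statistic that an informed designer would use. Let $\sigma$ be the standard deviation of the ironed virtual valuation. When $c_n=o(\sqrt n)$, the game and the second-best mechanism both lose the fraction
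\[
(1+o(1))\,\frac{c_n}{\sigma\sqrt{n\log (n/c_n^2)}}
\]
of first-best welfare. When $c_n$ is of order $\sqrt n$, they keep the same positive fraction in the limit. For larger costs, up to $n^{1-\gamma}$ with any $\gamma>0$, their welfare shares vanish with the same exponent. None of this requires the distribution to be regular or the equilibrium to be symmetric.

Our second contribution is to show that giving up dominant strategies is necessary. Suppose a dominant-strategy, ex-post individually rational mechanism, possibly randomized, avoids an expected deficit under every valuation distribution. Then it provides the good with probability at most $e^{-c_n\theta}$, where $\theta>0$ depends only on the true distribution. The bound holds for every $n$, so a larger population is of no help.

Our third contribution is a method for analyzing all equilibria at once. Bid distributions are endogenous and may have atoms and gaps, and the relevant probabilities can be smaller than the error in the Berry--Esseen theorem. We replace normal approximation of the bids by two inequalities. The first compares the revenue curve of the valuations with the integrated quantile function of the bids. The second is a Gaussian isoperimetric inequality with asymptotically sharp constant.

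Section \ref{sec:setup} sets up the problem, Section \ref{sec:welfare} states the results, and Section \ref{sec:conclusion} concludes. All proofs are in the Appendix.

\subsection{Literature Review}

Rob (1989) and Mailath and Postlewaite (1990) show that voluntary provision collapses when the cost is proportional to $n$. Hellwig (2003) shows that the second best is asymptotically efficient when the cost is fixed. The $\sqrt n$ boundary appears in Hellwig (2003) and in Xi and Xie (2023), whose model we adopt. Relative to the latter, we remove the knowledge of the mean, replace ex-ante by exact ex-post budget balance, and attain the second-best regret for each distribution. We use Bayesian equilibrium where they use dominant strategies. Kuzmics and Steg (2017) and Kunimoto and Zhang (2021) show how restrictive dominant strategies are under ex-post budget balance. Our impossibility theorem requires only the absence of expected deficits, allows lotteries, and gives a sharp bound.

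Several ingredients of the game are familiar. A threshold with refunds is the provision-point device of Palfrey and Rosenthal (1984) and Bagnoli and Lipman (1989). Votes sold at a convex price are studied by Goeree and Zhang (2017), Lalley and Weyl (2019), and Eguia and Xefteris (2021). Those papers aim at an efficient collective choice and do not require the votes to finance the project. Brooks and Du (2023) share the cost in proportion to bids and obtain an optimal guarantee across information structures. Our benchmark is instead the optimum for each independent private-values prior. Segal (2003) and Baliga and Vohra (2003) compute prices for private goods from other buyers' reports. To our knowledge, the pricing rule \eqref{eq:simple} and the resulting convergence of bids to virtual valuations are new.

An uninformed designer can also elicit what the agents know about the prior, as in Choi and Kim (1999) for public goods and Caillaud and Robert (2005) and Brooks (2013) for auctions. In particular, asking everyone to name the distribution, and doing nothing if they disagree, supports the second best in \emph{one} equilibrium. It also supports coordination on false distributions. In our game an agent sends a single integer, and the guarantee covers all equilibria with positive provision probability. The result is therefore a public-good counterpart of the theorems of Satterthwaite and Williams (2002) and Cripps and Swinkels (2006) on large double auctions. It also exhibits a revelation gap in the sense of Feng and Hartline (2018); see Hartline (2026) for a survey, which includes a related gap in bilateral trade.

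\section{The Public-Good Provision Problem}\label{sec:setup}

\subsection{Basic setup}

There are $n$ agents and one indivisible, non-excludable good with cost $c_n$. Valuations $V_1,\dots,V_n$ are independent draws from a distribution $F$ with mean $\mu$. As in Xi and Xie (2023), $F$ belongs to the class $\mathcal F$ of distributions that have support $[0,\bar v]$ for some $\bar v<\infty$ and a density bounded below there by some $f_0>0$. The agents know $F$. The designer knows none of $F$, $\bar v$ and $f_0$. Our asymptotic statements fix $F$ and assume that
\begin{equation}\label{eq:cost}
c_n\ge c_0>0\quad\text{and}\quad c_n=O(n^{1-\gamma})\ \text{ for some }\gamma\in(0,1/2].
\end{equation}

A direct mechanism maps reports to a provision probability $q\in[0,1]$ and expected payments $t_i$. Agent $i$ obtains $V_iq-t_i$. We call a mechanism \emph{feasible} for $F$ if it is Bayesian incentive compatible, interim individually rational, and satisfies $\E[\sum t_i-c_nq]\ge0$. Its provision probability and its welfare are
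\[
P=\E[q],\qquad W=\E\Bigl[\sum V_iq-\sum t_i\Bigr].
\]
First-best welfare is $W_n^*=\E(\sum V_i-c_n)^+$. \emph{Second-best welfare} $W_n^{SB}$ is the supremum of $W$ over mechanisms feasible for $F$. This benchmark may use full knowledge of $F$ and needs to meet the budget only in expectation.

Let $U_i=1-F(V_i)$ be agent $i$'s quantile, $\nu(u)=F^{-1}(1-u)$, and $R(u)=u\,\nu(u)$ the revenue curve. Let $\bar R$ be the least concave majorant of $R$ on $[0,1]$. The \emph{ironed virtual valuation} is $\bar\psi(U_i)$, where $\bar\psi=\bar R'$ (Myerson, 1981; Bulow and Roberts, 1989). Since $0\le R(u)\le\min\{\bar vu,(1-u)/f_0\}$, the function $\bar R$ vanishes at $0$ and $1$. Hence $\bar\psi$ is nonincreasing, has mean zero, and takes values in $[-1/f_0,\bar v]$. Put
\[
\sigma^2=\int_0^1\bar\psi(u)^2\,du>0,\qquad \kappa_n=\frac{c_n}{\sigma\sqrt n}.
\]

\subsection{Asymptotic criteria}

The \emph{regret ratio} of a mechanism is $1-W/W_n^*$. A sequence of mechanisms is \emph{asymptotically efficient} if this ratio tends to zero. We also compare the ratio with the second-best regret ratio, and write $a_n\sim b_n$ when $a_n/b_n\to1$.

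The comparison uses the Gaussian isoperimetric function $I(p)=\phi(\Phi^{-1}(p))$, where $\phi$ and $\Phi$ are the standard normal density and distribution function. The function $I$ is concave and symmetric about $1/2$. It satisfies $I''=-1/I$, $I(p)\le\sqrt p$, and $I(p)\sim p\sqrt{2\log(1/p)}$ as $p\to0$. The ratio $I(p)/p$ decreases strictly from $\infty$ to $0$ on $(0,1]$. An upper bound on $I(P)/P$ is therefore a lower bound on $P$.

\section{Second-Best Welfare with Many Agents}\label{sec:welfare}

\subsection{UMP games}

Set
\[
L=\lceil\log n\rceil,\qquad B=L^2,\qquad s=L^3 .
\]
For a distribution $G$ on $\{0,\dots,B\}$, define the upper mean, the price of the $k$th vote, and the bill for $k$ votes by
\[
m(k;G)=\frac{\sum_{j\ge k}jG(j)+B/s}{\sum_{j\ge k}G(j)+1/s},\qquad
\pi(k;G)=1+m(k-1;G)-m(0;G),
\]
\[
T(k;G)=\sum_{j=1}^k\pi(j;G),\qquad T(0;G)=0 .
\]
Thus $m(k;G)$ is the average of the bids that are at least $k$, after a small mass $1/s$ of fictitious bids has been placed at $B$. Define also
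\[
\Lambda(z)=\frac1{1+e^{-(z-nL)/s}},\qquad Q(z)=\Lambda(z)\,\one\{z\ge nL/2\}.
\]

\begin{definition}
In the upper-mean pricing (UMP) game, the agents simultaneously submit bids $x_i\in\{0,\dots,B\}$. Let $\hat G$ be their empirical distribution. The good is provided with probability $Q(\sum x_i)$. If it is provided, agent $i$ pays
\[
c_n\,\frac{T(x_i;\hat G)}{\sum_j T(x_j;\hat G)} .
\]
If it is not provided, nobody pays.
\end{definition}

The rules do not involve $F$. Payments add up to the cost incurred at every profile and for every outcome of the lottery. An agent who bids zero pays nothing.

An \emph{equilibrium} is a Bayes--Nash equilibrium, possibly mixed and asymmetric. We identify a strategy with the joint law of the valuation $V_i$ and the bid $X_i$.

\begin{definition}
An equilibrium is \emph{active} if the good is provided with positive probability. In the $\beta$-perturbed game, each bid is independently replaced, with probability $\beta$, by a uniform draw from $\{0,\dots,B\}$. An equilibrium is \emph{perfect} if it is a weak limit of equilibria of $\beta$-perturbed games along a sequence $\beta\downarrow0$.
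\end{definition}

Some such restriction is unavoidable. Suppose $c_n>\bar v$, and consider any mechanism that never runs a deficit and offers each agent a message under which she pays nothing. It is an equilibrium for everyone to send that message, since a lone deviator would have to bear the whole cost.

\subsection{Preliminary analysis with a known distribution}

We first record what an informed designer cannot exceed.

\begin{theorem}\label{thm:sb}
Assume \eqref{eq:cost}. For any sequence of mechanisms that are feasible for $F$ and have provision probabilities $P_n>0$,
\[
\frac{I(P_n)}{P_n}\ge(1-o(1))\,\kappa_n .
\]
\end{theorem}

This is the revenue argument of Hellwig (2003) and Xi and Xie (2023), carried out with the exact constant and into the tails. Revenue is at most $\E[q\sum\bar\psi(U_i)]$. Given $P$, this is at most about $\sigma\sqrt n\,I(P)$, and it must cover $c_nP$.

\subsection{The detail-free mechanism}

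The following is our main result.

\begin{theorem}\label{thm:main}
Fix $F\in\mathcal F$ and assume \eqref{eq:cost}.
\begin{enumerate}[label=(\roman*)]
\item For all large $n$, the UMP game has a perfect equilibrium, and every perfect equilibrium is active. In every active equilibrium, almost surely no agent pays more than her valuation.
\end{enumerate}
Take any sequence of active equilibria, with bids $X_i$, provision probabilities $P_n$ and welfare $W_n$.
\begin{enumerate}[label=(\roman*),start=2]
\item The bound of Theorem \ref{thm:sb} is attained: $I(P_n)/P_n\sim\kappa_n$.
\item Equilibrium welfare matches the second best in the following sense.
\begin{enumerate}[label=(\alph*)]
\item If $c_n/\sqrt n\to0$, then
\[
1-\frac{W_n}{W_n^*}\ \sim\ 1-\frac{W_n^{SB}}{W_n^*}\ \sim\ \frac{c_n}{\sigma\sqrt{n\log(n/c_n^2)}} .
\]
\item If $\kappa_n\to\kappa\in(0,\infty)$, then $W_n/W_n^*$ and $W_n^{SB}/W_n^*$ both converge to the solution $p$ of $I(p)/p=\kappa$.
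\item If $c_n/\sqrt n\to\infty$, then
\[
\log\frac{W_n}{W_n^*}\ \sim\ \log\frac{W_n^{SB}}{W_n^*}\ \sim\ -\frac{c_n^2}{2\sigma^2n}.
\]
\end{enumerate}
\item Bids reveal ironed virtual valuations. With $\bar x=\frac1n\sum\E X_i$, there are numbers $\lambda_n>0$ such that
\[
\frac1n\sum_i\E\bigl|\lambda_n(X_i-\bar x)-\bar\psi(U_i)\bigr|\to0 .
\]
\end{enumerate}
\end{theorem}

Here is an informal explanation. In a large population, each additional vote raises the provision probability by almost the same amount. An agent therefore buys votes until their price, times a common factor $\lambda$, reaches her valuation. If bids increase strictly with valuations, rule \eqref{eq:simple} gives
\[
v\approx\E\bigl[\lambda(X_i-\bar x)\mid V_i\ge v\bigr].
\]
The virtual valuation $\psi(v)=v-(1-F(v))/f(v)$ is the unique solution of $v=\E[\psi(V_i)\mid V_i\ge v]$. Hence $\lambda(X_i-\bar x)\approx\psi(V_i)$.

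This reasoning ignores bunching. A bunch of bids creates a jump in the price, which could in turn sustain the bunch. Using $k-1$ in place of $k$ in \eqref{eq:simple} solves the problem, because the vote just above a bunch is then priced at an average that includes the bunch. In the limit, bunching survives only where Myerson's ironing calls for it.

\begin{remark}
The revenue of the AMT mechanism with an increasing transformation $h$ carries the constant $\Cov(\psi(V_i),h(V_i))/\sqrt{\Var h(V_i)}$ (Xi and Xie, 2023). This constant is at most $\sigma$, with equality only if $h$ is an affine function of the ironed virtual valuation. In the UMP game, equilibrium behavior supplies both this transformation and the threshold.
\end{remark}

\subsection{Necessity of giving up dominant strategies}

For $F\in\mathcal F$ define
\[
\theta(F)=\inf_{0<v<\bar v}\frac{-\log(1-F(v))}{v}\ \ge\ f_0 .
\]

\begin{theorem}\label{thm:ds}
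Fix $n$ and $c_n>0$. Let $(q,\{t_i\})$ be a direct mechanism on $\mathbb R_+^n$ that is dominant-strategy incentive compatible and ex-post individually rational, both in expectation over its own lottery. Suppose that $\E[\sum t_i-c_nq]\ge0$ under every distribution in $\mathcal F$. Then under every $F\in\mathcal F$,
\[
P\le e^{-c_n\theta(F)} .
\]
Under \eqref{eq:cost}, any sequence of such mechanisms has $W/W_n^*\le e^{-c_n\theta(F)}+o(1)$, and so is not asymptotically efficient. If $F$ has a nondecreasing hazard rate and the cost is constant, unanimity with equal cost shares attains the bound on $P$ as $n\to\infty$.
\end{theorem}

The budget hypothesis holds for every mechanism that never runs an ex-post deficit, including one designed for the true $F$. The ex-ante budget constraint and the distributional knowledge in Xi and Xie (2023) are thus both needed for their positive result.

\begin{example}[Uniform valuations]
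Let $F$ be uniform on $[0,1]$ and let $c_n=c$. Then $\sigma=1/\sqrt3$ and $\theta(F)=1$. A mechanism covered by Theorem \ref{thm:ds} keeps at most the fraction $e^{-c}+o(1)$ of first-best welfare. Every active equilibrium of the UMP game loses only the fraction $(1+o(1))\sqrt3\,c/\sqrt{n\log n}$, and no informed designer loses less to first order.
\end{example}

\section{Concluding Remarks}\label{sec:conclusion}

In a large economy with a common prior, the designer's ignorance, exact budget balance, and ex-post participation together cost nothing to first order. Requiring dominant strategies as well destroys asymptotic efficiency even for a fixed cost. Our results have limits. They are asymptotic, and the relative errors in the equilibrium analysis decay only like $1/\log n$. Part (iii)(c) of Theorem \ref{thm:main} matches exponents but not prefactors, and costs proportional to $n$ are not covered. The agents, unlike the designer, are assumed to know the distribution. Whether they can learn the equilibrium from observed prices is a natural next question.

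\appendix
\section{Technical Proofs}

Throughout, $n$ is large and $c=c_n$. Implied constants depend only on $F$ and on the bounds in \eqref{eq:cost}, and never on the equilibrium. We use the following facts about the logistic function:
\begin{equation}\label{eq:logistic}
\Lambda'=\frac{\Lambda(1-\Lambda)}s,\qquad |(\log\Lambda)'|,\ |(\log\Lambda')'|\le\frac1s,\qquad \Lambda'(z)\ge\frac{e^{-|z-nL|/s}}{4s}.
\end{equation}
In particular, shifting the argument by at most $B$ changes $\Lambda$ and $\Lambda'$ by a factor of at most $e^{1/L}$.

\subsection{Preliminary Results}

\begin{lemma}\label{lm:sum}
Let $Y$ be the sum of $n$ independent copies of a bounded variable with mean zero and variance $\varsigma^2>0$. Let $q\in[0,1]$ be a random variable with mean $P\in(0,1)$.
\begin{enumerate}[label=(\alph*)]
\item For both $p=P$ and $p=1-P$, we have $|\E[Yq]|=O\bigl(p\sqrt{n\log(1/p)}\bigr)$.
\item If $\log(1/\min\{P,1-P\})=o(n)$, then $\E[Yq]\le(1+o(1))\,\varsigma\sqrt n\,I(P)$.
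\end{enumerate}
\end{lemma}

\begin{proof}
For $a>0$, Jensen's inequality under the measure with density $q/P$ gives
\begin{equation}\label{eq:jensen}
\E[Yq]\le\frac Pa\bigl(\log(1/P)+\log\E e^{aY}\bigr).
\end{equation}
By Hoeffding's lemma, $\log\E e^{aY}=O(na^2)$. Optimizing over $a$, for $Y$ and for $-Y$, proves (a) with $p=P$. The case $p=1-P$ follows from $\E[Yq]=\E[-Y(1-q)]$.

For (b), pass to a subsequence on which $P$ converges. If $P\to0$, take $a=\sqrt{2\log(1/P)/n}/\varsigma$ in \eqref{eq:jensen}. Then $a\to0$, so $\log\E e^{aY}\sim n\varsigma^2a^2/2$, and the bound is $(1+o(1))\varsigma P\sqrt{2n\log(1/P)}$. If $P\to1$, apply this to $-Y$ and $1-q$. If $P\to p\in(0,1)$, let $z=\Phi^{-1}(1-p)$. Then
\[
\frac{\E[Yq]}{\varsigma\sqrt n}\le\E\Bigl(\frac Y{\varsigma\sqrt n}-z\Bigr)^++zP\to\phi(z)=I(p)
\]
by the central limit theorem and uniform integrability.
\end{proof}

The next lemma bounds the probability of being pivotal from below. Its proof compares a Stein kernel with the Gaussian one, an idea used for density and tail bounds by Nourdin and Viens (2009) and Saumard (2019).

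\begin{lemma}\label{lm:iso}
Let $X_1,\dots,X_n$ be independent with values in $[0,B]$. Let $S=\sum X_i$, $\tau^2=\Var S>0$ and $H=\E\Lambda'(S)$. For every $K>0$,
\[
e^{-1/L}\,\tau\,I\bigl(\E\Lambda(S)\bigr)\le\bigl(e^{2/L}\tau^2+4s(K+s)\bigr)H+(K+s)e^{-K/s}.
\]
\end{lemma}

\begin{proof}
Let $\xi$ be independent of the $X_i$, with distribution function $\Lambda_0(y)=\Lambda(nL+y)$, and let $Z=S-\xi$. Then $\Prob(Z\ge z)=\E\Lambda_0(S-z)$, and $Z$ has the positive continuous density $p(z)=\E\Lambda_0'(S-z)$. Define
\[
J(z)=\E[(Z-\E Z)\one\{Z\ge z\}]=\Cov\bigl(S,\Lambda_0(S-z)\bigr)+\E\,\omega(S-z),
\]
where $\omega(y)=\E[-\xi\one\{\xi\le y\}]=\E[\xi\one\{\xi>|y|\}]$. Note that $0\le\omega(y)\le(|y|+s)e^{-|y|/s}$.

Write $S_{-i}=S-X_i$ and let $X_i'$ be an independent copy of $X_i$. Then
\[
\Cov\bigl(X_i,\Lambda_0(S-z)\bigr)=\tfrac12\E\bigl[(X_i-X_i')\bigl(\Lambda_0(S_{-i}+X_i-z)-\Lambda_0(S_{-i}+X_i'-z)\bigr)\bigr].
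\]
By the mean value theorem and \eqref{eq:logistic}, this is within a factor $e^{1/L}$ of $\Var(X_i)\,\E\Lambda_0'(S_{-i}-z)$. It is therefore within a factor $e^{2/L}$ of $\Var(X_i)\,p(z)$. With $a=e^{-1/L}\tau$, summing over $i$ gives
\begin{equation}\label{eq:kernel}
a^2p(z)\le J(z)\le e^{2/L}\tau^2p(z)+\E\,\omega(S-z).
\end{equation}

Regard $J$ as a function of $u=\Prob(Z\ge z)\in(0,1)$. It tends to zero at both endpoints. Moreover $dJ/du=z-\E Z$, so $d^2J/du^2=-1/p\le-a^2/J$. Suppose that $aI-J$ had a positive maximum. At the maximizer $J<aI$, and so
\[
(aI-J)''\ge-a/I+a^2/J>0,
\]
which is impossible. Hence $aI(u)\le J$ everywhere.

Now take $z=nL$, where $u=\E\Lambda(S)$ and $p(z)=H$. By \eqref{eq:logistic}, $\omega(y)\le4s(K+s)\Lambda_0'(y)$ for $|y|\le K$. For $|y|>K$ we have $\omega(y)\le(K+s)e^{-K/s}$. The upper bound in \eqref{eq:kernel} completes the proof.
\end{proof}

\subsection{Equilibria of the UMP Game}

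Let $\delta=n^{-\gamma/2}$. Then $c/n=O(\delta^2)$ and $n\delta^2\ge\sqrt n$, and $\delta$ is smaller than every negative power of $L$. Also
\begin{equation}\label{eq:trunc}
0\le\Lambda-Q\le e^{-nL/(2s)}\le e^{-4n\delta}.
\end{equation}
Since $m(k;G)$ is a conditional mean, it is nondecreasing in $k$. Hence
\[
1=\pi(1;G)\le\dots\le\pi(B;G)\le B+1,\qquad k\le T(k;G)\le B(B+1).
\]
When the good is provided, the bills add up to at least $nL/2$. Each agent then pays at most
\[
d=\frac{2cB(B+1)}{nL}=O(L^3\delta^2),
\]
and an agent with a positive bid pays at least $c/(nB(B+1))$.

Given independent bids $X_1,\dots,X_n$, write $S=\sum X_i$, $\bar x=\E S/n$, $P=\E Q(S)$ and $H=\E\Lambda'(S)$. Let $A_i(k)=\E Q(S_{-i}+k)$, and let $C_i(k)$ be agent $i$'s expected payment when she bids $k$. Type $v$ maximizes $vA_i(k)-C_i(k)$.

\begin{lemma}\label{lm:low}
If $\bar x\le L-\delta$ and $A_i(B)>0$, then $B$ is the unique best reply of every type $v\ge\bar v/2$ of agent $i$.
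\end{lemma}

\begin{proof}
Let $Y=S_{-i}+B$ and $D=\E[\Lambda'(Y)\one\{Y\ge nL/2\}]$. For $y\ge nL/2$,
\[
Q(y)-Q(y-1)\ge\Lambda(y)-\Lambda(y-1)\ge\Lambda'(y)/2 .
\]
Hence $A_i(B)-A_i(B-1)\ge D/2$.

We next bound $A_i(B)$ in terms of $D$. Let $g(y)=\min\{1,(y-nL)^+/s\}$. We have $\E Y\le nL-n\delta/2$, and $g$ vanishes below $nL$. Therefore
\[
\frac{n\delta}2\,\E g(Y)\le\Cov(Y,g(Y))=\sum_{j\ne i}\Cov(X_j,g(Y)).
\]
Replacing $X_j$ by an independent copy changes $g(Y)$ by at most $(B/s)\one\{|Y-nL|\le2s\}$. So the right side is at most $n(B^2/s)\Prob(|Y-nL|\le2s)$. By \eqref{eq:logistic}, this probability is at most $4e^2sD$. Thus $\E g(Y)=O(B^2D/\delta)$.

For $y\le nL+s$ we have $\Lambda(y)\le(1+e)s\Lambda'(y)$, and for larger $y$ we have $g(y)=1$. Hence
\[
A_i(B)\le\E g(Y)+(1+e)sD=O(L^4D/\delta).
\]
It follows that $A_i(B)-A_i(B-1)\ge\Omega(\delta/L^4)\,A_i(B)$. Relative to any lower bid, bidding $B$ gains at least $v(A_i(B)-A_i(B-1))-dA_i(B)$. This is positive for $v\ge\bar v/2$, because $d=o(\delta/L^4)$.
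\end{proof}

\begin{lemma}\label{lm:turnout}
In every active equilibrium, $|\bar x-L|\le\delta$, $\min\{P,H\}\ge e^{-n\delta}$, and $H\le2P/s$.
\end{lemma}

\begin{proof}
Since $A_i(B)\ge P>0$, Lemma \ref{lm:low} applies to every agent if $\bar x\le L-\delta$. It would then give $\bar x\ge Bf_0\bar v/2>L$, a contradiction.

Suppose that $\bar x>L+\delta$. By Hoeffding's inequality,
\[
1-A_i(0)\le\Prob(S_{-i}<nL+n\delta/2)+e^{-n\delta/(2s)}\le e^{-n\delta^2/(4B^2)}+e^{-n\delta/(2s)}=o(n^{-2}).
\]
Relative to bidding zero, a positive bid then yields a benefit of $o(n^{-2})$ and costs at least $c_0/(2nB(B+1))$. So everyone bids zero, again a contradiction.

By Chebyshev's inequality, $|S-nL|\le n\delta+B\sqrt n\le2n\delta$ with probability at least $3/4$. Then \eqref{eq:logistic} gives $H\ge e^{-2n\delta/s}/(6s)\ge e^{-n\delta}$. Finally, $P\ge\E\Lambda(S)-e^{-4n\delta}\ge sH-e^{-4n\delta}\ge sH/2$.
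\end{proof}

For the next two lemmas, fix an active equilibrium. Let $(V,X)$ be the valuation and bid of an agent chosen uniformly at random, and let $G$ be the law of $X$. Write
\[
u_k=\Prob(X\ge k),\qquad w^2=\Var X,\qquad \pi(k)=\pi(k;G),\qquad T(k)=T(k;G),
\]
\begin{equation}\label{eq:lambda}
\bar T=\E T(X)=\sum_{k=1}^Bu_k\pi(k),\qquad \lambda=\frac{cP}{n\bar TH}.
\end{equation}

\begin{lemma}\label{lm:cutoff}
There is $\eta=O(1/L)$ such that, almost surely, for every $i$ and every $1\le k\le B$,
\[
X_i\ge k\ \Rightarrow\ V_i\ge(1-\eta)\lambda\pi(k),\qquad X_i<k\ \Rightarrow\ V_i\le(1+\eta)\lambda\pi(k).
\]
\end{lemma}

\begin{proof}
By \eqref{eq:logistic}, \eqref{eq:trunc} and Lemma \ref{lm:turnout},
\begin{equation}\label{eq:A}
A_i(k)=(1+O(1/L))P,\qquad A_i(k)-A_i(k-1)=(1+O(1/L))H .
\end{equation}
Suppose agent $i$ bids $k$. Let $\hat G$ be the resulting empirical distribution and $\hat u_j$ its tail probabilities. Since $|\E\hat u_j-u_j|\le1/n$, Hoeffding's inequality shows that $\max_j|\hat u_j-u_j|\le2\sqrt\delta$ outside an event of probability $e^{-4n\delta}$.

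The denominators of the upper means are at least $1/s$. Hence $T(k;\cdot)$ and the average bill are Lipschitz functions of the tail probabilities, with constants polynomial in $L$. The average bill is at least one under $G$, and also under $\hat G$ when the good is provided. Outside the exceptional event, agent $i$'s payment upon provision is therefore
\[
\frac cn\Bigl(\frac{T(k)}{\bar T}+O\bigl(L^{O(1)}\sqrt\delta\bigr)\Bigr).
\]
The exceptional event contributes $O(ce^{-4n\delta})=O(cPe^{-3n\delta})$ to the error in her expected payment. Since $\bar T\le B(B+1)$, we obtain
\[
C_i(k)=\frac c{n\bar T}\bigl(A_i(k)T(k)+O(P/L)\bigr).
\]
Now
\[
A_i(k)T(k)-A_i(k-1)T(k-1)=A_i(k)\pi(k)+\bigl(A_i(k)-A_i(k-1)\bigr)T(k-1).
\]
The last term is $O(P\pi(k)/L)$, because $T(k-1)\le B\pi(k)$ and $H\le2P/s$. Using $\pi(k)\ge1$, we conclude that
\[
C_i(k)-C_i(k-1)=(1+O(1/L))\,\frac{cP\pi(k)}{n\bar T}=(1+O(1/L))\,H\lambda\pi(k).
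\]
Combine this with \eqref{eq:A}. An agent who bids $x\ge1$ does not gain by dropping a vote, so $V_i\ge(1-\eta)\lambda\pi(x)$. An agent who bids $x<B$ does not gain by adding one, so $V_i\le(1+\eta)\lambda\pi(x+1)$. The lemma follows because $\pi$ is nondecreasing.
\end{proof}

Let $x(u)$ be the decreasing quantile function of $X$, so that $x(u)=k$ on $(u_{k+1},u_k]$, where $u_{B+1}=0$. Define
\[
\Gamma=\int_0^1\bar\psi(u)(x(u)-\bar x)\,du .
\]
By the Cauchy--Schwarz inequality, $\Gamma\le\sigma w$. The next lemma is the core of the argument.

\begin{lemma}\label{lm:core}
In every active equilibrium:
\begin{enumerate}[label=(\alph*)]
\item $\lambda=O(1/L)$;
\item $\lambda\Gamma\ge\sigma^2-O(1/L)$;
\item $\bar T\ge w^2-2w$.
\end{enumerate}
Consequently $\lambda w\ge\sigma-O(1/L)$, $w=\Omega(L)$, $\lambda\ge\sigma/(2B)$, and
\begin{equation}\label{eq:revenue}
\lambda\bar T\ge(1-O(1/L))\,\sigma w .
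\end{equation}
\end{lemma}

\begin{proof}
Let $r(u)=\int_0^u(x(y)-\bar x)\,dy$. This function is concave and nonnegative, and it vanishes at $0$ and $1$. Put $r_k=r(u_k)=\E[(X-\bar x)\one\{X\ge k\}]$. Then
\[
m(k;G)-\bar x=\frac{r_k+(B-\bar x)/s}{u_k+1/s}.
\]
If $u_k>0$, this is a weighted average of $r_k/u_k$ and the weakly larger number $B-\bar x$. It therefore lies between $r_k/u_k$ and $(r_k+1/L)/u_k$. In particular, $0\le m(0;G)-\bar x\le1/L$. Hence
\begin{equation}\label{eq:price}
r_k\le u_k\,\pi(k+1)\le r_k+2,\qquad 0\le k<B .
\end{equation}
This holds trivially when $u_k=0$.

(a) Let $\ell_k=1-u_k$. By Lemma \ref{lm:cutoff},
\[
\ell_k\ge F(\lambda\pi(k)/2)\ge\min\{1,f_0\lambda\pi(k)/2\}.
\]
For $1\le k\le L/2$, inequality \eqref{eq:price} gives
\[
\pi(k+1)\ge r_k=\E[(\bar x-X)\one\{X<k\}]\ge\ell_kL/2 .
\]
Suppose that $\lambda\ge8/(f_0L)$. Then $\ell_1\ge4/L$, and $\ell_{k+1}\ge\min\{1,2\ell_k\}$ for $k\le L/2$. So $\ell_k=1$ for some $k\le1+\log_2L$, which contradicts $\bar x\ge L-\delta$.

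(b) Let $u\in(u_{k+1},u_k]$ with $k<B$. By Lemma \ref{lm:cutoff},
\[
\Prob\bigl(V>(1+\eta)\lambda\pi(k+1)\bigr)\le u_{k+1}<u .
\]
Thus $\nu(u)\le(1+\eta)\lambda\pi(k+1)$. By \eqref{eq:price} and the concavity of $r$,
\[
R(u)\le(1+\eta)\lambda\,\frac u{u_k}\,(r_k+2)\le(1+\eta)\lambda\,(r(u)+2).
\]
For the remaining quantiles we have $u\le u_B\le\bar x/B\le2/L$, and so $R(u)\le2\bar v/L$. With (a), this shows that $R\le(1+\eta)\lambda r+O(1/L)$ on all of $[0,1]$, with a uniform error term. The right side is concave, so
\[
\bar R\le(1+\eta)\lambda r+O(1/L).
\]
Integrate against the nonnegative measure $-d\bar\psi$ on $(0,1)$, whose mass is at most $\bar v+1/f_0$. Integration by parts gives $\int\bar R\,(-d\bar\psi)=\sigma^2$ and $\int r\,(-d\bar\psi)=\Gamma$. Hence $\sigma^2\le(1+\eta)\lambda\Gamma+O(1/L)$, which is (b).

(c) The sums below run over those $k\ge0$ with $u_k>0$. By \eqref{eq:price},
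\[
\bar T\ge\sum_ku_{k+1}\frac{r_k}{u_k}=\sum_kr_k-\sum_k(u_k-u_{k+1})\frac{r_k}{u_k}.
\]
The first sum on the right equals $\E[(X-\bar x)(X+1)]=w^2$. Since $r(u)/u$ is nonincreasing, the second sum is at most $\int_0^1r(u)/u\,du$. The Cauchy--Schwarz inequality gives $r(u)\le w\sqrt u$, so this integral is at most $2w$.

Finally, (b) and $\Gamma\le\sigma w$ give $\lambda w\ge\sigma-O(1/L)$. Then (a) gives $w=\Omega(L)$, and $w\le B$ gives $\lambda\ge\sigma/(2B)$. By (c), $\lambda\bar T\ge\lambda w\,(w-2)$, which yields \eqref{eq:revenue}.
\end{proof}

\subsection{Proofs of Results in the Main Text}

\begin{proof}[Proof of Theorem \ref{thm:sb}]
In a Bayesian incentive compatible and interim individually rational mechanism, $\E t_i\le\E[\bar\psi(U_i)q]$ (Myerson, 1981). With $Y=\sum\bar\psi(U_i)$, feasibility therefore implies $cP_n\le\E[Yq]$. In particular $P_n<1$.

Every subsequence has a further subsequence of one of three kinds. If $\log(1/\min\{P_n,1-P_n\})=o(n)$, the claim is Lemma \ref{lm:sum}(b). If $P_n\le e^{-an}$ for some $a>0$, then $I(P_n)/P_n=\Omega(\sqrt n)$, whereas $\kappa_n=o(\sqrt n)$. If $1-P_n\le e^{-an}$, then $cP_n\le\E[-Y(1-q)]\le ne^{-an}/f_0$, which contradicts $c\ge c_0$.
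\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(i) The joint laws of $(V_i,X_i)$ with first marginal $F$ form a convex and weakly compact set. Expected payoffs are linear in each agent's law and jointly continuous in these laws and $\beta$. By Glicksberg's fixed point theorem each perturbed game has an equilibrium, as in Milgrom and Weber (1985). By compactness and continuity, some sequence of these converges to an equilibrium as $\beta\downarrow0$. So a perfect equilibrium exists.

Consider an equilibrium of a perturbed game with $\beta\le1/2$. The realized bids are independent and have full support, so $A_i(B)>0$. If their average mean were at most $L-\delta$, Lemma \ref{lm:low} would make it at least $Bf_0\bar v/4>L$. It therefore exceeds $L-\delta$. Every perfect equilibrium thus has $\E S\ge n(L-\delta)>nL/2$ and is active.

In an active equilibrium, Lemmas \ref{lm:cutoff} and \ref{lm:core} show that an agent with a positive bid has $V_i\ge\lambda/2\ge\sigma/(4B)>d$. All other agents pay nothing.

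(ii) Let $\tau^2=\Var S$. The variance of a mixture is at least the average variance of its components, so $\tau^2\le nw^2$. For a lower bound, note that $\Var X_i\ge\Prob(X_i=0)(\E X_i)^2$. Also $\Prob(X_i=0)\ge F(\lambda/2)=\Omega(1/L^2)$ by Lemmas \ref{lm:cutoff} and \ref{lm:core}. Since $\sum(\E X_i)^2\ge n\bar x^2$, we get $\tau^2=\Omega(n)$.

Apply Lemma \ref{lm:iso} with $K=2n\delta s$. Then $4s(K+s)=O(\tau^2/L)$, and $(K+s)e^{-K/s}\le H$ by Lemma \ref{lm:turnout}. Hence $I(\E\Lambda(S))\le(1+O(1/L))\tau H$. Concavity and symmetry of $I$ give $|I(p)-I(p')|\le I(|p-p'|)\le\sqrt{|p-p'|}$. By \eqref{eq:trunc}, replacing $\E\Lambda(S)$ by $P$ therefore costs at most $e^{-2n\delta}\le e^{-n\delta}H$. Thus
\[
I(P)\le(1+O(1/L))\sqrt n\,wH .
\]
By \eqref{eq:lambda} and \eqref{eq:revenue},
\[
H=\frac{cP}{n\lambda\bar T}\le(1+O(1/L))\frac{cP}{n\sigma w}.
\]
Together these give $I(P)/P\le(1+O(1/L))\kappa_n$.

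By the revelation principle, and because bidding zero guarantees a nonnegative payoff, the equilibrium induces a mechanism feasible for $F$. Theorem \ref{thm:sb} gives the reverse inequality. We also obtain $W_n\le W_n^{SB}$.

(iii) For any feasible mechanism,
\begin{equation}\label{eq:welfare}
W\le(n\mu-c)P+\Delta,\qquad \Delta=\E\Bigl[q\sum(V_i-\mu)\Bigr],
\end{equation}
with equality in the UMP game. By Hoeffding's inequality, $W_n^*$ differs from $n\mu-c$ by an exponentially small amount. The bounds below hold along every sequence of feasible mechanisms, and hence for $W_n^{SB}$. Mechanisms with $P=0$ have $W\le0$ and can be ignored.

In case (a), let $\rho_n=c/(\sigma\sqrt{n\log(n/c^2)})$. Then $\rho_n\sim\kappa_n/\sqrt{2\log(1/\kappa_n)}$, and $\rho_n\ge1/n$ for large $n$. Inverting $I(p)/p$ near $p=1$, we find that $1-P\ge(1-o(1))\rho_n$ for feasible mechanisms, by Theorem \ref{thm:sb}, and that $1-P_n\sim\rho_n$ in equilibrium, by (ii). In both cases $\log(1/(1-P))=O(\log n)$, so Lemma \ref{lm:sum}(a) gives $\Delta=o(n(1-P))$. By \eqref{eq:welfare}, the regret ratio is at least $(1-o(1))\rho_n$ for feasible mechanisms and is $(1+o(1))\rho_n$ in equilibrium.

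In case (b), $\limsup P\le p$ for feasible mechanisms and $P_n\to p$ in equilibrium. Since $\Delta=O(\sqrt n)$, the claim follows from \eqref{eq:welfare}.

In case (c), inverting $I(p)/p$ near $p=0$ gives $\log P\le-(1-o(1))\kappa_n^2/2$ for feasible mechanisms, whose welfare is at most $n\bar vP$. In equilibrium $\log P_n\sim-\kappa_n^2/2=o(n)$. Lemma \ref{lm:sum}(a) then gives $\Delta=o(nP_n)$, so $W_n/W_n^*\sim P_n$.

(iv) Take $\lambda_n=\lambda$. For $k\ge1$ with $u_k>0$, Lemma \ref{lm:cutoff} gives $\nu(u_k)\ge(1-\eta)\lambda\pi(k)$. Hence
\[
(1-\eta)\lambda\bar T\le\sum_{k\ge1}R(u_k)\le\sum_{k\ge1}\bar R(u_k)=\Gamma\le\sigma w .
\]
With parts (a) and (c) of Lemma \ref{lm:core}, this yields $\lambda w\le\sigma+O(1/L)$. With part (b) we then get
\[
\int_0^1\bigl(\lambda(x(u)-\bar x)-\bar\psi(u)\bigr)^2du=\lambda^2w^2+\sigma^2-2\lambda\Gamma=O(1/L).
\]
It remains to show that $\lambda\,\E|X-x(U)|\to0$, where $U=1-F(V)$. We have
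\[
|X-x(U)|\le\sum_{k\ge1}\bigl|\one\{X\ge k\}-\one\{U\le u_k\}\bigr|.
\]
By Lemma \ref{lm:cutoff}, the $k$th term vanishes almost surely unless $V$ lies between $(1-\eta)\lambda\pi(k)$ and $(1+\eta)\lambda\pi(k)$. Since $\pi(k)\ge k-\bar x-1$, only $O(L+1/\lambda)$ of these intervals meet $[0,\bar v]$. Each such interval has length $O(\eta)$, and so has probability $o(1)$ uniformly in $k$, by the uniform continuity of $F$. Therefore $\lambda\,\E|X-x(U)|=o(\lambda L+1)=o(1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ds}]
We use a family of distributions whose likelihood score is minus the virtual valuation.\footnote{Exponential distributions play a related worst-case role in Brooks and Du (2021).} For $K>0$ and $a\ge0$, define $G_a\in\mathcal F$ by
\[
1-G_a(v)=(1-v/K)e^{-av},\qquad 0\le v\le K .
\]
Its density is $g_a(v)=e^{-av}\bigl(1/K+a(1-v/K)\bigr)$, and
\[
\frac{\partial g_a}{\partial a}=1-G_a-vg_a=-\psi_ag_a,
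\]
where $\psi_a$ is the virtual valuation of $G_a$.

Let $P(a)$ be the provision probability under $G_a$. The envelope formula and individual rationality give $\E_at_i\le\E_a[\psi_a(V_i)q]$. Differentiating under the integral and using the budget hypothesis,
\[
P'(a)=-\E_a\Bigl[q\sum\psi_a(V_i)\Bigr]\le-\E_a\sum t_i\le-cP(a).
\]
Hence $P(a)\le e^{-ca}$.

Fix $a<\theta=\theta(F)$, and choose $K>\bar v$ so large that $1-\bar v/K\ge e^{-(\theta-a)\bar v}$. By convexity of the exponential, $1-v/K\ge e^{-(\theta-a)v}$ on all of $[0,\bar v]$. On that interval we thus have $1-G_a(v)\ge e^{-\theta v}\ge1-F(v)$, so $G_a$ stochastically dominates $F$. Dominant-strategy incentive compatibility makes $q$ nondecreasing in each argument. The provision probability under $F$ is therefore at most $P(a)\le e^{-ca}$. Now let $a\uparrow\theta$.

The welfare bound follows from \eqref{eq:welfare}, since $\Delta=O(\sqrt n)$.

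Finally, consider the rule that provides the good and charges everyone $c/n$ exactly when all valuations are at least $c/n$. It satisfies the hypotheses and has $P=(1-F(c/n))^n$. If the hazard rate is nondecreasing, the infimum defining $\theta(F)$ is the limit as $v\downarrow0$. For constant $c$, it follows that $P\to e^{-c\theta(F)}$.
\end{proof}

\section*{References}
\begingroup
\small
\setlength{\parindent}{0pt}
\setlength{\parskip}{3pt}

Bagnoli, M. and B. Lipman (1989). Provision of public goods: Fully implementing the core through private contributions. \emph{Review of Economic Studies} 56.

Baliga, S. and R. Vohra (2003). Market research and market design. \emph{Advances in Theoretical Economics} 3.

Brooks, B. (2013). Surveying and selling: Belief and surplus extraction in auctions. Working paper.

Brooks, B. and S. Du (2021). Optimal auction design with common values: An informationally robust approach. \emph{Econometrica} 89.

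Brooks, B. and S. Du (2023). Robust mechanisms for the financing of public goods. Working paper.

Bulow, J. and J. Roberts (1989). The simple economics of optimal auctions. \emph{Journal of Political Economy} 97.

Caillaud, B. and J. Robert (2005). Implementation of the revenue-maximizing auction by an ignorant seller. \emph{Review of Economic Design} 9.

Choi, J. and T. Kim (1999). A nonparametric, efficient public good decision mechanism: Undominated Bayesian implementation. \emph{Games and Economic Behavior} 27.

Cripps, M. and J. Swinkels (2006). Efficiency of large double auctions. \emph{Econometrica} 74.

Eguia, J. and D. Xefteris (2021). Implementation by vote-buying mechanisms. \emph{American Economic Review} 111.

Feng, Y. and J. Hartline (2018). An end-to-end argument in mechanism design (prior-independent auctions for budgeted agents). \emph{Proceedings of FOCS}.

Goeree, J. and J. Zhang (2017). One man, one bid. \emph{Games and Economic Behavior} 101.

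G\"uth, W. and M. Hellwig (1986). The private supply of a public good. \emph{Journal of Economics}, Supplement 5.

Hartline, J. (2026). Robustness in mechanism design. arXiv:2610.01805.

Hellwig, M. (2003). Public-good provision with many participants. \emph{Review of Economic Studies} 70.

Kunimoto, T. and C. Zhang (2021). On incentive compatible, individually rational public good provision mechanisms. \emph{Social Choice and Welfare} 57.

Kuzmics, C. and J.-H. Steg (2017). On public good provision mechanisms with dominant strategies and balanced budget. \emph{Journal of Economic Theory} 170.

Lalley, S. and E. G. Weyl (2019). Nash equilibria for quadratic voting. Working paper.

Mailath, G. and A. Postlewaite (1990). Asymmetric information bargaining problems with many agents. \emph{Review of Economic Studies} 57.

Milgrom, P. and R. Weber (1985). Distributional strategies for games with incomplete information. \emph{Mathematics of Operations Research} 10.

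Myerson, R. (1981). Optimal auction design. \emph{Mathematics of Operations Research} 6.

Nourdin, I. and F. Viens (2009). Density formula and concentration inequalities with Malliavin calculus. \emph{Electronic Journal of Probability} 14.

Palfrey, T. and H. Rosenthal (1984). Participation and the provision of discrete public goods: A strategic analysis. \emph{Journal of Public Economics} 24.

Rob, R. (1989). Pollution claim settlements under private information. \emph{Journal of Economic Theory} 47.

Satterthwaite, M. and S. Williams (2002). The optimality of a simple market mechanism. \emph{Econometrica} 70.

Saumard, A. (2019). Weighted Poincar\'e inequalities, concentration inequalities and tail bounds related to Stein kernels in dimension one. \emph{Bernoulli} 25. arXiv:1804.03926.

Segal, I. (2003). Optimal pricing mechanisms with unknown demand. \emph{American Economic Review} 93.

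Wilson, R. (1987). Game-theoretic analyses of trading processes. In T. Bewley (Ed.), \emph{Advances in Economic Theory: Fifth World Congress}. Cambridge University Press.

Xi, J. and H. Xie (2023). Strength in numbers: Robust mechanisms for public goods with many agents. \emph{Social Choice and Welfare}. arXiv:2101.02423.

\endgroup

\end{document}
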